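\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introdef}[introthm]{Definition}
\newtheorem{introrem}[introthm]{Remark}

\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\cn}[1]{\langle #1\rangle}
\newcommand{\bc}[1]{\big\langle\, #1\,\big\rangle}
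\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}

\title[Highly connected bordism and descent]{Highly connected bordism\\ and descent along complex bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bordism spectra $\MO\cn{k}$ and $\MU\cn{2k}$ are nilpotent with respect to complex bordism, integrally and for every $k$. Their Adams--Novikov spectral sequences therefore collapse at a finite page, with a horizontal vanishing line. This extends to all connectivities and all primes the behavior found by Hovey and Ravenel for $\MO\cn{8}$ at the prime $3$. We deduce that $\MU\cn{2k}$ has the Bousfield class of $\MU$. For $k\ge 2$, we show that $\MO\cn{k}$ has the Bousfield class of $\BP$ at odd primes, and that of a truncated Brown--Peterson spectrum at the prime $2$. Finally, we use the failure of this kind of descent for the sphere to construct a connective spectrum whose chromatic tower converges, but whose telescopic tower does not.
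\end{abstract}

\maketitle

\section*{Introduction}

This paper shows that complex bordism controls the bordism theories of highly connected manifolds in finitely many steps, however high the connectivity.

We write $\BO\cn{k}$ for the $(k-1)$-connected cover of $\BO$, and $\BU\cn{2k}$ for the $(2k-1)$-connected cover of $\BU$. Their Thom spectra $\MO\cn{k}$ and $\MU\cn{2k}$ are $\mathbb E_\infty$-rings. The first few are $\MO$, $\mathrm{MSO}$, $\mathrm{MSpin}$, $\mathrm{MString}$ in the real family, and $\MU$, $\mathrm{MSU}$ in the complex one. As $k$ grows, both families converge to the sphere spectrum $S$. The following standard invariant measures how far a spectrum is from being an $\MU$-module.

\begin{introdef}\label{exponent}
Let $\epsilon: I\to S$ be the fiber of the unit $S\to\MU$. A spectrum $X$ has \textit{exponent at most $s$} if the map $\epsilon^{\ot s}\ot X: I^{\ot s}\ot X\to X$ is null. It is \textit{$\MU$-nilpotent} if this holds for some $s$.
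\end{introdef}

The Adams--Novikov spectral sequence of an $\MU$-nilpotent spectrum collapses at a finite page and has a horizontal vanishing line there. Moreover, the Bousfield class of such a spectrum is at most that of $\MU$. The sphere is not $\MU$-nilpotent, since there exist non-zero $\MU$-acyclic spectra \cite{Rav84}.

For small $k$, these properties can be read off from splittings. This covers $\mathrm{MSO}$, $\mathrm{MSU}$ and $\mathrm{MSpin}$, through the work of Wall \cite{Wall}, Conner--Floyd \cite{CF} and Anderson--Brown--Peterson \cite{ABP}. Hovey and Ravenel \cite{HR} treated $\MO\cn{8}$ at the prime $3$, by showing that its smash product with a torsion-free finite complex is a sum of shifts of $\BP$. A splitting of that kind requires torsion-free homology, and the higher covers of $\BO$ and $\BU$ do not have it \cite{Stong63, Singer}. This leaves a problem, which goes back to \cite{HR} and \cite{Hov97}: \textit{does the collapse persist for every $k$, and what are the Bousfield classes of $\MO\cn{k}$ and $\MU\cn{2k}$?}

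Our main result answers it as follows. For a prime $p$, let $q_p$ be the largest power of $p$ dividing $p^{k-1}(k-1)!$, and set
$$
D(k)=\prod_{p\le k}q_p^{\lfloor (k-1)/(p-1)\rfloor}.
$$

\begin{introthm}[Theorem \ref{descent theorem}, Corollary \ref{ANSS and telescope}, Corollary \ref{Bousfield easy}, and Theorem \ref{Bousfield two}]\label{main}
For every $k\ge 1$ there is an integer $s=s(k)$ for which the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item Every $\MU\cn{2k}$-module $X$ has exponent at most $s$. This applies in particular to $\MU\cn{2k}\ot Y$ and $\MO\cn{j}\ot Y$, for all $j\le 2k$ and all spectra $Y$.\label{m1}
\item The Adams--Novikov spectral sequence of such an $X$ has $E_{s+1}=E_\infty$, and this page vanishes in filtrations $\ge s$. In positive filtrations, its $E_2$-page is annihilated by $D(k)$.\label{m2}
\item The telescope conjecture holds for such an $X$. That is, $L_n^fX\simeq L_nX$ at every prime and every height.\label{m3}
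\item The spectrum $\MU\cn{2k}$ is Bousfield equivalent to $\MU$. If $k\ge 2$ and $p$ is odd, then $\MO\cn{k}_{(p)}$ is Bousfield equivalent to $\BP$.\label{m4}
\item If $k\ge 2$, there is a largest integer $h$ with $K(h)\ot\MO\cn{k}\ne 0$ at the prime $2$, and $\MO\cn{k}_{(2)}$ is Bousfield equivalent to $\BP\cn{h}$.\label{m5}
\end{enumerate}
\end{introthm}

\begin{proof}[Sketch of proof]
Fix a prime $p$ and let $R=\MU\cn{2k}_{(p)}$. A stably complex manifold equipped with an $R$-orientable virtual bundle defines a class in $\pi_*(R\ot\MU)$. We exhibit such classes $c_1,c_2,\ldots$, whose images in $\mathrm H_*(\MU;\F_p)$ form a regular sequence with finite-dimensional quotient. Then
$$
M=(R\ot\MU)/(c_1,c_2,\ldots)
$$
is both an $\MU$-module and a perfect $R$-module, and $\MU\ot M$ is free over $\MU\ot R$. By the nilpotence theorem, $R$ is built from $\MU$-modules in finitely many steps. A single step suffices when $p>k$, and this lets us assemble the primes to obtain \ref{m1}. Statements \ref{m2}--\ref{m4} follow, with $D(k)$ the product of the ranks of the modules $M$. For \ref{m5} we repeat the construction with $\MO$ in place of $\MU$.
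\end{proof}

The argument needs no computation of the homology or the homotopy groups of $R$. It also applies to every tangential structure with truncated fibers, such as the normal $j$-types of modified surgery; see Corollary \ref{normal types}.

\begin{introrem}
Two numbers in Theorem \ref{main} are not computed here. The bound $s(k)$ comes from the nilpotence theorem, and we only show that it must tend to infinity. The integer $h$ records the chromatic support of $\MO\cn{k}$, which is a subject of the recent preprint \cite{SPE}. The content of \ref{m5} is that this one integer determines the whole Bousfield class.
\end{introrem}

At the end of the paper we pass to the limit $k=\infty$. There \ref{m3} fails, by the theorem of Burklund--Hahn--Levy--Schlank \cite{BHLS}. The powers of $I$ turn this failure into a failure of convergence.

\begin{introthm}[Theorem \ref{no convergence}]\label{intro tel}
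At every prime $p$ there is a connective $p$-local spectrum $W$ of finite type, with cells in even dimensions, for which $W\to\varprojlim_n L_nW$ is an equivalence but $W\to\varprojlim_n L_n^fW$ is not.
\end{introthm}

Thus Barthel's chromatic convergence theorem \cite{Barthel} has no telescopic analogue. Our $W$ is infinite. We do not decide whether the telescopic tower of the sphere itself converges; see \cite{Ko} for that open question.

\subsection*{Relationship to prior work}

The closest antecedents of Theorem \ref{main} are \cite{HR} and \cite{Hov97}. The module $M$ generalizes the two-cell modules $\mathrm{MSO}/2$ and $\mathrm{MSU}/\eta$ that underlie \cite{Wall} and \cite{CF}. Deducing descent from a finite even complex and the nilpotence theorem is an idea of Hopkins and Ravenel \cite[Chapter 8]{Rav92}. It was developed by Mathew--Meier \cite{MM} and by Mathew \cite{Mathew}, whose formalism we follow. Carrick \cite{Carrick} has studied systematically the spectra that become complex orientable after smashing with a finite even complex. Our argument uses a finite module over $R$ instead of a finite complex.

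The geometric ingredients are classical. The bundles $\prod_i(L_i-1)$ are those of Ando--Hopkins--Strickland \cite{AHS}. The condition on $p$-adic digits which governs their characteristic numbers is familiar from \cite{Stong63} and \cite{Singer}. The comparison between a line bundle and its powers is due to Adams \cite{AdamsJ}.

\section{A criterion for descent}

This section reduces $\MU$-nilpotence to the existence of certain homotopy classes. Throughout, $\ot$ denotes the smash product.

\subsection{Exponents}

Fix a prime. Recall that $L_n^f$ is the localization away from finite spectra of type $n+1$, that $L_n$ is the localization at $K(0)\oplus\cdots\oplus K(n)$, and that both are smashing \cite{Miller, Rav92}. Let $Z_n$ be the fiber of $L_n^fS\to L_nS$. The two localizations agree on $\MU$, see \cite[Section 1]{Hov95}, so that
\begin{equation}\label{Z acyclic}
Z_n\ot\MU\simeq 0.
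\end{equation}

\begin{lemma}\label{modules}
If $R$ is a ring spectrum and the composite $I^{\ot s}\to S\to R$ is null, then every $R$-module $X$ has exponent at most $s$.
\end{lemma}

\begin{proof}
The map $\epsilon^{\ot s}\ot X$ factors as $I^{\ot s}\ot X\to R\ot X\to X$.
\end{proof}

\begin{lemma}\label{consequences}
Let $X$ have exponent at most $s$.
\begin{enumerate}[label=(\alph*)]
\item The Adams--Novikov spectral sequence of $X$ has $E_{s+1}=E_\infty$, and this page vanishes in filtrations $\ge s$.\label{ca}
\item If $Y\ot\MU\simeq 0$, then $Y\ot X\simeq 0$.\label{cb}
\item The map $L_n^fX\to L_nX$ is an equivalence.\label{cc}
\end{enumerate}
\end{lemma}

\begin{proof}
The spectral sequence is that of the tower $\{I^{\ot j}\ot X\}_{j\ge 0}$, in which the composite of any $s$ consecutive maps is null. A class in filtration $j$ that survives to $E_{s+1}$ has its boundary in the image of such a composite. It therefore comes from $\pi_*(I^{\ot j}\ot X)$ and is a permanent cycle. If $j\ge s$, its representative dies in $\pi_*(I^{\ot (j-s)}\ot X)$, so the class is zero on $E_{s+1}$. This proves \ref{ca}.

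Under the hypothesis of \ref{cb}, the map $\epsilon^{\ot s}\ot X\ot Y$ is both null and an equivalence. Finally, \ref{cc} follows from \ref{cb} and \eqref{Z acyclic}.
\end{proof}

\subsection{Systems of parameters}

For the rest of this section, $R$ is a connective $\mathbb E_\infty$-ring with $\pi_0R=\Z_{(p)}$, and $H$ is the mod $p$ Eilenberg--MacLane spectrum. We let $A$ denote either $\MU$, or $\MO$ if $p=2$, and we put $B=R\ot A$. The orientation of $B$ by $A$ gives the standard identifications
$$
\pi_*(B\ot A)=(\pi_*B)[b_1,b_2,\ldots],\qquad \pi_*(H\ot A)=\F_p[b_1,b_2,\ldots],
$$
which are compatible with the ring map $B\to H$; see \cite{AdamsBook, Stong68}. The degree of $b_n$ is $2n$ for $\MU$ and $n$ for $\MO$. Write $c\mapsto\bar c$ for the homomorphism
$$
\pi_*B=\pi_*(R\ot A)\to\pi_*(H\ot A)
$$
induced by $R\to H$.

\begin{definition}\label{parameters}
A \textit{system of $A$-parameters for $R$} is a sequence of homogeneous elements $c_1,c_2,\ldots\in\pi_*B$ such that
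$$
\bar c_n\equiv u_nb_n^{e_n}\pmod{(b_1,\ldots,b_{n-1})},
$$
where $u_n\in\F_p^\times$, $e_n\ge 1$, and $e_n=1$ for all but finitely many $n$. Its \textit{rank} is $d=\prod_n e_n$.
\end{definition}

Given such a system, call a monomial $b^\alpha=\prod_n b_n^{\alpha_n}$ \textit{reduced} if $\alpha_n<e_n$ for all $n$. There are $d$ reduced monomials, and $1$ is one of them.

\begin{lemma}\label{basis}
The products $\bar c^{\,\beta} b^\alpha$, with $\beta$ an arbitrary multi-index and $b^\alpha$ reduced, form a basis of $\F_p[b_1,b_2,\ldots]$.
\end{lemma}

\begin{proof}
For monomials of equal degree, declare $b^\gamma>b^{\gamma'}$ if $\gamma_n<\gamma'_n$ at the first index $n$ where the exponents differ. This order is compatible with multiplication, and the largest monomial in $\bar c_n$ is $b_n^{e_n}$. Hence the largest monomial in $\bar c^{\,\beta}b^\alpha$ is $\prod_n b_n^{e_n\beta_n+\alpha_n}$. Each monomial arises in this way exactly once, and there are finitely many monomials in each degree.
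\end{proof}

\begin{cons}\label{M}
Let $B/c_n$ be the cofiber of multiplication by $c_n$ on $B$. Define the $B$-module
$$
M=\varinjlim_n\; B/c_1\ot_B\cdots\ot_B B/c_n.
$$
\end{cons}

\begin{prop}\label{finite module}
The $R$-module underlying $M$ is perfect. Its base-change $B\ot_RM$, with $B$ acting on the first factor, is a free $B$-module on the reduced monomials.
\end{prop}

\begin{proof}
We have $H\ot_RB\simeq H\ot A$. By Lemma \ref{basis}, the sequence $\bar c_1,\bar c_2,\ldots$ is regular, and $\pi_*(H\ot_RM)$ has dimension $d$. The degrees of the $c_n$ tend to infinity and $A$ is of finite type, so the homotopy groups of $\Z_{(p)}\ot_RM$ are finitely generated over $\Z_{(p)}$. The reduction of this complex mod $p$ is bounded, so the complex is itself bounded, and hence perfect. A connective module over a connective $\mathbb E_\infty$-ring is perfect as soon as its base-change to $\pi_0$ is perfect \cite[Proposition 2.7.3.2]{SAG}. This proves the first claim.

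For the second, let $\tilde c_n$ be the image of $c_n$ in
$$
\pi_*(B\ot_RB)=(\pi_*B)[b_1,b_2,\ldots]
$$
under the inclusion of the second factor. These elements are central, because they have even degree if $A=\MU$, and the ring has characteristic $2$ if $A=\MO$. The ring $\pi_*B$ is non-negatively graded, and $\pi_0B$ is local with residue field $\F_p$. Reduction along $\pi_*B\to\F_p$ sends $\tilde c_n$ to $\bar c_n$.

By Lemma \ref{basis} and the graded Nakayama lemma, the products $\tilde c^{\,\beta}b^\alpha$ with $b^\alpha$ reduced form a basis of $\pi_*(B\ot_RB)$ over $\pi_*B$. Here we use that there are finitely many of them in each degree. Thus $\tilde c_1,\tilde c_2,\ldots$ is a regular sequence, and the quotient by it is free on the reduced monomials. This quotient is $\pi_*(B\ot_RM)$.
\end{proof}

\subsection{From parameters to nilpotence}

We use the nilpotence theorem in two forms. Let $T$ be an associative ring spectrum and let $t\in\pi_*T$.
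\begin{enumerate}[label=(N\arabic*)]
\item If $t$ maps to zero in $\MU_*T$, then $t$ is nilpotent \cite[Theorem 1]{DHS}.\label{N1}
\item If $T$ is $p$-local, and $t$ maps to zero in $H_*T$ and in $K(n)_*T$ for all $n\ge 0$, then $t$ is nilpotent \cite[Theorem 3]{HS}.\label{N2}
\end{enumerate}

\begin{cons}\label{f}
Let $M^\vee$ be the $R$-linear dual of $M$, and let $E=M\ot_RM^\vee$. Both $M^\vee$ and $E$ inherit $B$-module structures from $M$. Form the fiber sequence of perfect $R$-modules
$$
J\xrightarrow{f}R\to E,
$$
whose second map is the coevaluation. Let $T=\bigoplus_{j\ge 0}(J^\vee)^{\ot_R j}$ be the tensor algebra on $J^\vee$, and let $t\in\pi_0T$ be the class of $f$. Then $t^s=0$ if and only if the $R$-linear tensor power $f^{\ot s}$ is null.
\end{cons}

\begin{lemma}\label{t vanishes}
The class $t$ maps to zero in $\pi_0(A\ot T)$.
\end{lemma}

\begin{proof}
By Proposition \ref{finite module}, $B\ot_RE$ is the endomorphism algebra of a non-zero finite free $B$-module. Its unit has a $B$-linear retraction, given by a diagonal matrix entry. Hence $B\ot_Rf$ is null. This says that the class of $f$ vanishes in $\pi_0(B\ot_RJ^\vee)=\pi_0(A\ot J^\vee)$.
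\end{proof}

\begin{theorem}\label{criterion}
Suppose that $R$ has a system of $\MU$-parameters of rank $d$.
\begin{enumerate}[label=(\alph*)]
\item The composite $I^{\ot s}\to S\to R$ is null for some $s$.\label{cra}
\item On every $R$-module, multiplication by $d$ factors through an $\MU$-module.\label{crb}
\item If $d=1$, then we may take $s=1$.\label{crc}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{t vanishes} and \ref{N1}, the map $f^{\ot s}$ is null for some $s$. Since $E$ is a $B$-module, the map $R\to E$ extends $R$-linearly over $B=R\ot\MU$. It follows that $\epsilon\ot R: I\ot R\to R$ factors $R$-linearly through $f$. Taking the $s$-th tensor power over $R$ proves \ref{cra}.

The composite $R\to E\to R$ of coevaluation and evaluation is the Euler characteristic of $M$, an element of $\pi_0R$. As $\pi_0R\to\pi_0B$ is an isomorphism, we may compute it after base-change to $B$. There $M$ becomes free on $d$ generators of even degree, so the Euler characteristic is $d$. For an $R$-module $X$, multiplication by $d$ thus factors through $E\ot_RX$, which proves \ref{crb}.

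If $d=1$, then $R\to E$ has a retraction, and so $f$ itself is null. This gives \ref{crc}.
\end{proof}

\section{Descent for highly connected bordism}

We now construct systems of parameters out of manifolds. Two cases will be treated in parallel.
\begin{itemize}
\item In the \textit{complex case}, $p$ is any prime, $k\ge 1$, $R=\MU\cn{2k}_{(p)}$ and $A=\MU$. Bundles are complex, manifolds are stably complex, and $\PP^n=\mathbf{CP}^n$. We let $q=q_p$ be the largest power of $p$ dividing $p^{k-1}(k-1)!$.
\item In the \textit{real case}, $p=2$, $k\ge 2$, $R=\MO\cn{k}_{(2)}$ and $A=\MO$. Bundles are real, manifolds are unoriented, and $\PP^n=\mathbf{RP}^n$. We let $q=2^{k-1}$.
\end{itemize}
In both cases $L$ is the hyperplane bundle on $\PP^n$, and $x$ is its mod $p$ Euler class.

\subsection{Two families of orientable bundles}

Thom spectra of virtual bundles are always normalized to rank zero. A virtual bundle $V$ on a space $Y$ has an obstruction class $w(V)\in[Y,\mathrm{BGL}_1(R)]$, which vanishes exactly when $V$ is $R$-orientable \cite{ABGHR}. This class is additive in $V$, and it depends only on the $p$-local stable spherical fibration of $V$.

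\begin{lemma}\label{products}
For any line bundles $L_1,\ldots,L_j$ with $j\ge k$, the virtual bundle $\prod_{i}(L_i-1)$ is $R$-orientable.
\end{lemma}

\begin{proof}
This bundle is pulled back from the smash product $(\PP^\infty)^{\wedge j}$, which is $(2k-1)$-connected in the complex case and $(k-1)$-connected in the real case. Its classifying map therefore lifts to $\BU\cn{2k}$ or $\BO\cn{k}$ respectively.
\end{proof}

\begin{lemma}\label{multiple}
The bundle $qL$ on $\PP^\infty$ is $R$-orientable.
\end{lemma}

\begin{proof}
In the real case $L^2=1$, so that $(L-1)^k=(-2)^{k-1}(L-1)$, and Lemma \ref{products} applies.

In the complex case, put $m=p^{k-1}(k-1)!$. For $0\le i<k$, put
$$
a_i=1+pi,\qquad m_i=(-1)^i\binom{k-1}{i}\prod_{j\ne i}a_j.
$$
Lagrange interpolation at the points $a_i$ gives $\sum_i m_i\,g(a_i)=m\,g(0)$ for every polynomial $g$ of degree less than $k$. In particular $\sum_i m_i=m$. Taking $g(y)=\binom{y}{l}$ for $l<k$ shows that
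$$
\sum_i m_iL^{a_i}-m
$$
is an integral linear combination of the powers $(L-1)^j$ with $j\ge k$. By Lemma \ref{products}, we obtain $\sum_i m_i\,w(L^{a_i})=0$.

The fiberwise power map $S^L\to S^{L^{a_i}}$ has degree $a_i$, which is prime to $p$. Hence $w(L^{a_i})=w(L)$, and so $m\,w(L)=0$. The group $[\mathbf{CP}^\infty,\mathrm{BGL}_1(R)]$ is a $\Z_{(p)}$-module, because $\mathbf{CP}^\infty$ is simply connected and the higher homotopy groups of $\mathrm{BGL}_1(R)$ are $p$-local. It follows that $q\,w(L)=0$.
\end{proof}

\subsection{Parameters from manifolds}

\begin{cons}\label{manifold classes}
Let $N$ be a closed manifold with stable normal bundle $\nu$, and let $V$ be an $R$-orientable virtual bundle on $N$. Choose a Thom class $N^{-V}\to R$ which lifts the standard Thom class in mod $p$ cohomology. We define $[N,V]\in\pi_{\dim N}(R\ot A)$ as the composite
$$
S^{\dim N}\to N^{\nu}\to N^{-V}\ot N^{\nu+V}\to R\ot A.
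$$
The three maps are the Pontryagin--Thom collapse, the Thom diagonal, and the product of the chosen Thom class with the canonical one for $A$.
\end{cons}

Let $\mathbf b$ be the multiplicative characteristic class, with coefficients in the ring $\F_p[b_1,b_2,\ldots]$, determined by $\mathbf b(L)=1+b_1x+b_2x^2+\cdots$. The image of $[N,V]$ in $\pi_*(H\ot A)$ corresponds under the Thom isomorphism to the push-forward of the fundamental class along the classifying map of $\nu+V$. In other words,
\begin{equation}\label{characteristic numbers}
\overline{[N,V]}=\int_N\mathbf b(\nu)\,\mathbf b(V).
\end{equation}
Suppose that $\dim N$ equals the degree of $b_n$. Modulo $(b_1,\ldots,b_{n-1})$, the formula then becomes
\begin{equation}\label{linear term}
\overline{[N,V]}\equiv b_n\int_N\big(\sigma_n(\nu)+\sigma_n(V)\big),
\end{equation}
where $\sigma_n$ is the additive characteristic class with $\sigma_n(L)=x^n$.

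\begin{prop}\label{parameters exist}
In both the complex and the real case, $R$ has a system of $A$-parameters of rank $q^{\lfloor (k-1)/(p-1)\rfloor}$.
\end{prop}

\begin{proof}
We define $c_n$ in one of three ways, depending on $n$.

\textit{Suppose that $n+1$ is not a power of $p$.} By the theorems of Milnor and Thom \cite{Stong68}, there is a manifold $N$ of dimension $\deg b_n$ with $\int_N\sigma_n(\nu)\ne 0$ in $\F_p$. Set $c_n=[N,0]$. By \eqref{linear term}, this satisfies Definition \ref{parameters} with $e_n=1$.

\textit{Suppose that $n=p^r-1$ with $r(p-1)\ge k$.} The base $p$ digits of $n$ add up to $r(p-1)$. We may therefore write $n=n_1+\cdots+n_k$, with all $n_i\ge 1$ and with no carries in base $p$. Let
$$
N=\PP^{n_1}\times\cdots\times\PP^{n_k},\qquad V=\prod_{i=1}^k(L_i-1),
$$
where $L_i$ and its Euler class $x_i$ are pulled back from the $i$-th factor. The bundle $V$ is $R$-orientable by Lemma \ref{products}. Expanding the product gives
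$$
\sigma_n(V)=\sum_{U\subseteq\{1,\ldots,k\}}(-1)^{k-|U|}\Big(\sum_{i\in U}x_i\Big)^n.
$$
Since every $n_i$ is positive, only the term $U=\{1,\ldots,k\}$ contributes to the integral over $N$. Thus
$$
\int_N\sigma_n(V)=\frac{n!}{n_1!\cdots n_k!},
$$
which is prime to $p$ by Kummer's theorem on carries. By \eqref{linear term}, the class $c_n=[N,V]-[N,0]$ satisfies Definition \ref{parameters} with $e_n=1$.

\textit{Suppose that $n=p^r-1$ with $0<r(p-1)<k$.} Using Lemma \ref{multiple}, set
$$
c_n=[\PP^{qn},qL]-[\PP^{qn},0].
$$
As $q$ is a power of $p$, we have $\mathbf b(qL)=1+\sum_{i\ge 1}b_i^qx^{qi}$. So \eqref{characteristic numbers} gives
$$
\bar c_n=\sum_{i=1}^n b_i^q\int_{\PP^{qn}}\mathbf b(\nu)\,x^{qi}\equiv b_n^q\pmod{(b_1,\ldots,b_{n-1})}.
$$
Here $e_n=q$. This last case occurs for exactly $\lfloor (k-1)/(p-1)\rfloor$ values of $n$, which gives the stated rank.
\end{proof}

\begin{remark}
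For $k=2$ and $p=2$ the rank is $2$ in both cases, as it is for the classical modules $\mathrm{MSU}/\eta$ and $\mathrm{MSO}/2$. For $p>k$ the rank is $1$.
\end{remark}

\subsection{The descent theorem}

It remains to assemble the primes. Recall that a map of spectra is \textit{phantom} if its composite with every map from a finite spectrum is null. The smash product of a phantom map with any spectrum is phantom, and the composite of two phantom maps is null \cite{CS}.

\begin{theorem}\label{descent theorem}
For every $k\ge 1$ there is an integer $s$ such that the composite $I^{\ot s}\to S\to\MU\cn{2k}$ is null. Hence every $\MU\cn{2k}$-module has exponent at most $s$.
\end{theorem}

\begin{proof}
By Proposition \ref{parameters exist} and Theorem \ref{criterion}, there is for each prime $p$ an integer $s_p$ such that $I^{\ot s_p}\to\MU\cn{2k}_{(p)}$ is null, and we may take $s_p=1$ for $p>k$. Let $r$ be the maximum of the $s_p$, and consider $g: I^{\ot r}\to\MU\cn{2k}$.

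For any finite spectrum $Y\to I^{\ot r}$, the restriction of $g$ is an element of the abelian group $[Y,\MU\cn{2k}]$ that vanishes after localization at every prime. It is therefore zero, and $g$ is phantom. Consequently $g\ot g$ is a composite of two phantom maps, and so it is null. Composing it with the multiplication of $\MU\cn{2k}$ proves the first claim with $s=2r$. The second follows from Lemma \ref{modules}.
\end{proof}

For $j\le 2k$ there is an $\mathbb E_\infty$-ring map $\MU\cn{2k}\to\MO\cn{j}$, so the theorem covers all $\MO\cn{j}$-modules as well.

\begin{corollary}\label{ANSS and telescope}
Statements \ref{m2} and \ref{m3} of Theorem \ref{main} hold for every $\MU\cn{2k}$-module $X$.
\end{corollary}

\begin{proof}
By Lemma \ref{consequences}, only the assertion about $D(k)$ needs proof. The $E_2$-page commutes with localization at $p$, and for an $\MU$-module it is concentrated in filtration zero. By Proposition \ref{parameters exist} and Theorem \ref{criterion}\ref{crb}, multiplication on $X_{(p)}$ by the $p$-part of $D(k)$ factors through an $\MU$-module.
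\end{proof}

\begin{corollary}\label{normal types}
For every $j\ge 0$ there is an integer $s$ with the following property. If $\theta: Y\to\BO$ is any map whose homotopy fibers are $j$-truncated, then the Thom spectrum $\mathrm M\theta$ has exponent at most $s$. This applies in particular to all normal $j$-types in the sense of \cite{Kreck}.
\end{corollary}

\begin{proof}
The classifying space for fibrations with $j$-truncated fibers is $(j+1)$-truncated. Hence $\theta$ is pulled back from a space over $P=\tau_{\le j+1}\BO$. Equip spaces over $P$ and spaces over $\BO$ with their convolution products. Pullback along the $\mathbb E_\infty$-map $\BO\to P$ is lax symmetric monoidal, being right adjoint to a symmetric monoidal functor. The Thom spectrum functor is symmetric monoidal. Their composite sends the unit $*\to P$ to $\MO\cn{j+2}$, and so $\mathrm M\theta$ is an $\MO\cn{j+2}$-module. Now apply Theorem \ref{descent theorem}.
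\end{proof}

We also obtain descent for whole module categories. Let $\mathcal M^{\mathrm{or}}_{\mathrm{FG}}$ be the moduli stack of oriented formal groups. By \cite[Section 2.3]{Gregoric}, it is the geometric realization of the simplicial stack $\Spec(\MP^{\ot(\bullet+1)})$, where $\MP$ is periodic complex bordism.

\begin{corollary}
If $Q$ is an $\mathbb E_\infty$-algebra over some $\MU\cn{2k}$, then pullback gives an equivalence $\Mod_Q\simeq\QCoh\big(\Spec(Q)\times\mathcal M^{\mathrm{or}}_{\mathrm{FG}}\big)$.
\end{corollary}

\begin{proof}
The right-hand side is $\Tot(\Mod_{Q\ot\MP^{\ot(\bullet+1)}})$. By \cite[Section 3]{Mathew}, this agrees with $\Mod_Q$ whenever the map from the fiber of $Q\to Q\ot\MP$ to $Q$ has a null tensor power over $Q$. The projection $\MP\to\MU$ preserves the unit, so this map factors through $\epsilon\ot Q$, and Theorem \ref{descent theorem} applies.
\end{proof}

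\section{Bousfield classes and telescopic localization}

We write $\bc{X}\le\bc{X'}$ if every $X'$-acyclic spectrum is $X$-acyclic.

\subsection{The complex case and odd primes}

\begin{corollary}\label{Bousfield easy}
We have $\bc{\MU\cn{2k}}=\bc{\MU}$ for all $k\ge 1$. For $k\ge 2$ and $p$ odd, we have $\bc{\MO\cn{k}_{(p)}}=\bc{\BP}$.
\end{corollary}

\begin{proof}
The inequalities $\le$ follow from Theorem \ref{descent theorem} and Lemma \ref{consequences}\ref{cb}, since $\MU_{(p)}$ is a sum of shifts of $\BP$. For the reverse inequalities, note that $\MU$ is an $\MU\cn{2k}$-module, and that $\mathrm{MSO}_{(p)}$ is an $\MO\cn{k}_{(p)}$-module. For odd $p$, the spectrum $\mathrm{MSO}_{(p)}$ is again a sum of shifts of $\BP$.
\end{proof}

\subsection{The real case at the prime $2$}

Let $R=\MO\cn{k}_{(2)}$ with $k\ge 2$, and let $A=\MO$. By Proposition \ref{parameters exist}, we may form the objects $M$, $E$, $f$, $T$ and $t$ of Constructions \ref{M} and \ref{f}. Recall that $\MO$ is a sum of shifts of $H$, so that all $\MO$-modules are $K(n)$-acyclic.

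\begin{lemma}\label{bounded height}
There is an integer $h\ge 0$ such that $K(n)\ot R\ne 0$ if and only if $n\le h$.
\end{lemma}

\begin{proof}
Let $u: M^\vee\to R$ be dual to the canonical map $R\to M$. By Proposition \ref{finite module}, the element $1$ belongs to a basis of $B\ot_RM$. The corresponding element of the dual basis is a class in $\pi_0(\MO\ot M^\vee)$ which $u$ sends to $1$. Let $\phi$ be its image in $\pi_0(H\ot M^\vee)$.

For $n\ge 1$, connective Morava K-theory sits in a cofiber sequence
$$
\Sigma^{2^{n+1}-2}k(n)\to k(n)\to H.
$$
Since $M^\vee$ is perfect, it is bounded below, and so $\phi$ lifts to $\pi_0(k(n)\ot M^\vee)$ for all large $n$. The map $u$ sends this lift to $1\in\pi_0(k(n)\ot R)=\F_2$. Thus the unit of the ring spectrum $K(n)\ot R$ factors through $K(n)\ot M^\vee$, which vanishes because $M^\vee$ is an $\MO$-module. Hence $K(n)\ot R\simeq 0$ for all large $n$.

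Finally, $K(0)\ot R\ne 0$, and by Hahn's theorem \cite{Hahn} a $K(n)$-acyclic $\mathbb E_\infty$-ring is also $K(n+1)$-acyclic.
\end{proof}

\begin{theorem}\label{Bousfield two}
With $h$ as in Lemma \ref{bounded height}, we have
$$
\bc{\MO\cn{k}_{(2)}}=\bc{H\oplus K(0)\oplus\cdots\oplus K(h)}=\bc{\BP\cn{h}}.
$$
\end{theorem}

\begin{proof}
The second equality is part of \cite[Theorem 2.1]{Rav84}. If $K$ is one of $H,K(0),\ldots,K(h)$, then $K\ot R$ is a non-zero sum of shifts of $K$. Therefore $\bc{K}\le\bc{R}$.

For the reverse inequality, let $F$ be a finite $2$-local spectrum of type $h+1$, with Spanier--Whitehead dual $DF$. Consider the element
$$
t\ot 1\in\pi_0(T\ot F\ot DF).
$$
This ring spectrum is $K(n)$-acyclic for every $n$. Indeed, $F$ is $K(n)$-acyclic for $n\le h$, and the $R$-module $T$ is $K(n)$-acyclic for $n>h$. The element also vanishes in mod $2$ homology, by Lemma \ref{t vanishes} and the ring map $\MO\to H$. By \ref{N2} it is nilpotent. This means that $f^{\ot s}\ot F$ is null for some $s$.

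Now let $Y$ be acyclic for $H,K(0),\ldots,K(h)$. Then $E\ot Y\simeq 0$, since $E$ is an $\MO$-module, and so $f\ot Y$ is an equivalence. The map $f^{\ot s}\ot F\ot Y$ is thus both null and an equivalence, whence $R\ot Y\ot F\simeq 0$. By the thick subcategory theorem \cite{HS}, the same holds for every finite spectrum of type at least $h+1$, so $R\ot Y$ is $L_h^f$-local. Using Corollary \ref{ANSS and telescope}, we conclude that
$$
R\ot Y\simeq L_h^f(R\ot Y)\simeq L_h(R\ot Y)\simeq R\ot L_hY\simeq 0.
$$
Hence $Y$ is $R$-acyclic.
\end{proof}

\subsection{The framed limit}

We close with what happens as $k$ tends to infinity.

\begin{prop}
The exponents of $\MO\cn{k}$ and of $\MU\cn{2k}$ tend to infinity with $k$.
\end{prop}

\begin{proof}
By Lemma \ref{modules}, the exponents are non-decreasing in $k$, and it suffices to treat $\MO\cn{k}$. Suppose that they are bounded by $s$. The connectivity of the unit $S\to\MO\cn{k}$ tends to infinity, so $\epsilon^{\ot s}$ is phantom, and $\epsilon^{\ot 2s}$ is null. This is impossible, because the sphere is not $\MU$-nilpotent.
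\end{proof}

\begin{theorem}\label{no convergence}
Fix a prime $p$, and let
$$
W=\bigoplus_{j\ge 0}\Sigma^{-2j}\big(I^{\ot 4j}\big)_{(p)}.
$$
Then $W$ is connective and of finite type, with cells in even dimensions. The map $W\to\varprojlim_nL_nW$ is an equivalence, and the map $W\to\varprojlim_nL_n^fW$ is not.
\end{theorem}

\begin{proof}
The spectrum $I$ is of finite type, with cells in odd dimensions $\ge 1$. So the $j$-th summand of $W$ has cells in even dimensions $\ge 2j$, which proves the first assertion. In particular $\BP_*W$ is free. By \cite{Barthel}, a connective $p$-local spectrum whose $\BP$-homology has finite projective dimension is the limit of its chromatic tower. It therefore remains to show that $\varprojlim_n(Z_n\ot W)\ne 0$.

Suppose that this limit vanishes. Let $F$ be a finite spectrum of type $2$, with a $v_2$-self map $v$. Then $\varprojlim_n(Z_n\ot F\ot W)$ vanishes too. By \eqref{Z acyclic}, the map $Z_n\ot\epsilon$ is an equivalence, which gives isomorphisms of towers
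$$
\pi_i(Z_n\ot F\ot W)\cong\bigoplus_{j\ge 0}\pi_{i+2j}(Z_n\ot F).
$$
These groups are countable. Indeed, $L_n^fS$ has countably many $p$-local cells \cite{Miller}, and $L_nS$ is a retract of a finite stage of its $E(n)$-Adams resolution \cite[Chapter 8]{Rav92}.

By the Milnor sequence, both $\varprojlim$ and $\varprojlim^1$ of these towers vanish. A tower of countable groups with vanishing $\varprojlim^1$ is Mittag-Leffler \cite{Gray}, so the towers are pro-zero. Taking $i=0$ and $i=1$, we find a single $n\ge 2$ for which the map
\begin{equation}\label{transition}
\pi_m(Z_n\ot F)\to\pi_m(Z_2\ot F)
\end{equation}
is zero for all $m\ge 0$.

The description of $L_nS$ just recalled, together with \eqref{Z acyclic}, gives $Z_2\ot L_nS\simeq 0$. Hence $L_2^fL_nS\simeq L_2S$, and so $L_2^fZ_n\simeq Z_2$. As $L_2^fF\simeq v^{-1}F$, the map \eqref{transition} is the localization which inverts $v$. Every class in $\pi_*(Z_2\ot F)$ therefore has a $v$-power multiple of non-negative degree in the image of \eqref{transition}. It follows that $Z_2\ot F\simeq 0$, or equivalently that $v^{-1}F\simeq L_2F$. This is the telescope conjecture at height $2$, which is false at every prime \cite{BHLS}.
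\end{proof}

\end{document}
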